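\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{S\arabic{lemma}}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{\bf Weighted residual empirical processes, leverage drift, and the classical residual bootstrap for regressions with diverging number of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how fast the number $p$ of parameters may grow in specification tests based on the weighted residual empirical process. Tan, Guo and Zhu expanded this process for $p=o(n^{1/3}/\log^2n)$. We prove the same expansion, under the null and the alternatives, for $p=o(n^{1/2}/\log^2 n)$, in a class of models that includes linear and smooth multi-index regressions. An example shows that the exponent $1/2$ is optimal. In the same range we prove that the residual bootstrap is valid without smoothing, as those authors conjectured.
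For linear models with smooth errors, we show that a single deterministic drift is the only obstruction beyond $n^{1/2}$. After it is subtracted, the expansion holds whenever the largest leverage tends to zero. The drift vanishes for designs with independent coordinates, so that the original expansion then holds for every $p=o(n)$. We also obtain an asymptotically distribution-free test that detects local alternatives of order $n^{-1/2}$.
\\

{\bf Key words:} Diverging number of parameters, leverage, model checking, residual bootstrap, weighted residual empirical processes.
\end{abstract}

\section{Introduction}
This work concerns the range of dimensions in which a regression function can be checked from the empirical distribution of the residuals. Let
\begin{equation}\label{model}
Y=m(X)+\varepsilon,
\end{equation}
where $\varepsilon$ has mean zero and is independent of $X$. The question is whether $m$ lies in a given family $\{m(\cdot,\beta):\beta\in\Theta\subset\R^p\}$. The dimension $p$, the law of $X$ and all functions of $X$ may change with the sample size $n$. Given the least squares residuals $\hat e_i$ and a weight function $g$ with sample mean $\bar g$, the weighted residual empirical process is
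\begin{equation}\label{U}
\hat U_n(t)=\sum_{i=1}^n w_iI(\hat e_i\le t),\qquad w_i=n^{-1/2}\{g(X_i)-\bar g\}.
\end{equation}

For fixed $p$, such processes are treated in \cite{koul2002} and were used for model checking by \cite{stute2008}. \cite{tgz}, cited below as TGZ, derived the expansion and the null limit of $\hat U_n$ when $p^3\log^6n=o(n)$. \cite{hu2026} replaced the indicator by a trigonometric function and reached $p^3\log n=o(n)$. The sample-splitting test of \cite{liang2023} has the same rate; they remark that the parametric steps of their argument allow $p^2=o(n)$ for linear models. TGZ and \cite{hu2026} both calibrate their tests by a smoothed residual bootstrap. \cite{neumeyer2019} proved that smoothing is unnecessary for residual empirical processes in fixed dimension, and TGZ conjectured that this remains true when $p$ diverges.

More is known about the unweighted process in linear models. \cite{chen2001} obtained its limit for arbitrary designs when $p^3\log^2p=o(n)$. For designs that behave like random samples, \cite{portnoy1986} found a bias of order $p/\sqrt n$ and a weak limit when $p/\sqrt n$ converges. \cite{mammen1996} gave a stochastic expansion in which this bias dominates the fluctuations when $p^2/n\to\infty$. Thus the existence of a bias at the scale $p\asymp\sqrt n$ is due to these authors. We are not aware of an earlier expansion, weighted or not, whose remainder is negligible on the scale of the fluctuations for all $p=o(n)$.

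The exponent $1/3$ arises naturally if the process is bounded uniformly over a ball of parameters of radius $\sqrt{p/n}$. The increments then have variance of order $\sqrt{p/n}$ and the entropy is of order $p$, which leaves a remainder of order $(p^3/n)^{1/4}$. We avoid this supremum. For a linear fit, the joint characteristic function of any four residuals factorizes over the errors. Together with a dyadic frequency decomposition of the indicator, this gives a fourth moment bound in which the dimension enters only through the leverages. Nonlinear fits and discrete bootstrap errors are then treated as perturbations.

We obtain four results. First, the expansion of TGZ holds for $p=o(n^{1/2}/\log^2n)$ when the fitted values are asymptotically linear. We verify this property for linear and smooth nonlinear models, and show that $1/2$ cannot be increased. Second, the classical residual bootstrap is valid in the same range. Third, for linear models the expansion holds up to an explicit drift under the condition of \cite{huber1973} that the largest leverage tends to zero. Fourth, orthogonalized weights give a distribution-free test with sensitivity $n^{-1/2}$, whereas the martingale-transformed test of TGZ has sensitivity $n^{-1/4}$.

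Section~2 treats general parametric models and the bootstrap, Section~3 linear models, and Section~4 the power of the distribution-free test. Section~5 describes what remains open. All proofs are in the Supplementary Material that follows it.

\section{Weighted residual empirical processes}
Let $(X_i,Y_i)$, $1\le i\le n$, be i.i.d.\ from (\ref{model}). Let $\beta_0$ minimize $E\{Y-m(X,\beta)\}^2$ over $\Theta$, let $\hat\beta$ minimize the sample version, and put $\hat e_i=Y_i-m(X_i,\hat\beta)$. Dots denote derivatives in $\beta$. Define
\begin{gather*}
S(X)=m(X)-m(X,\beta_0),\quad e=S(X)+\varepsilon,\quad z=\dot m(X,\beta_0),\quad g_0=g-Eg(X),\\
G=E[zz^\top],\qquad \Sigma=G-E[S(X)\ddot m(X,\beta_0)],\qquad \ell_n=\Sigma^{-1}\frac1n\sum_{i=1}^ne_iz_i .
\end{gather*}
The null hypothesis $H_0$ is that $S(X)=0$ almost surely. The error has a fixed distribution function $F$, with density $f$, characteristic function $\phi$ and variance $\sigma^2$. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $C$ for constants that do not depend on $n$.

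\subsection{Expansion and limiting null distribution}
We use the following conditions.

(C1) $\sigma^2<\infty$, $f$ is Lipschitz, and $\int(1+|t|)|f'(t)|\,dt<\infty$.

(C2) (i) $\Theta$ contains a ball $U$ of fixed radius at most one around $\beta_0$, on which $m(x,\cdot)$ is twice continuously differentiable. Also $E\sup_U\|\dot m(X,\beta)\|\le n^C$ and $E[S(X)z]=0$. (ii) The eigenvalues of $\Sigma$ lie in $[C^{-1},C]$, $\|G\|\le C$, $E\|z\|^4\le Cp^2$ and $E[S^2(X)\|z\|^2]\le Cp$. (iii) $E\exp\{|g_0(X)|/C\}\le C$.

(C3) $\|\hat\beta-\beta_0\|=o_p(1)$ and
$$\frac1n\sum_{i=1}^n\{1+|g_0(X_i)|\}\,|m(X_i,\hat\beta)-m(X_i,\beta_0)-z_i^\top\ell_n|=o_p(n^{-1/2}).$$

Condition (C1) holds when $\sigma^2<\infty$ and $f$ is Lipschitz with finite Fisher information. It is not listed among Conditions (A1)--(A7) of TGZ, but under $H_0$ it is weaker than the smoothness required by their (A10). The bounds in (C2) follow from (A1)--(A7). Condition (C3) concerns only the parametric fit, and the next result verifies it.

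\begin{prop}\label{lin}
Assume (C1), (C2), $p\log^2n=o(\sqrt n)$ and $\|\hat\beta-\beta_0\|=o_p(1)$. Then (C3) holds in each of the following cases.

{\rm (a)} The model is linear in $\beta$, $\|E[\|z\|^2zz^\top]\|\le Cp$ and $E[S^2(X)\|z\|^4]\le Cp^2$.

{\rm (b)} $Ee^4\le C$, $m(x,\cdot)$ is three times continuously differentiable on $U$, and there are seminorms $|\cdot|_x$ on $\R^p$ such that, for $\beta\in U$ and $k=1,2,3$,
$$|D_\beta^km(x,\beta)[u_1,\dots,u_k]|\le\prod_{j=1}^k|u_j|_x,\qquad E\Lambda\le C,\quad\text{where }\Lambda=\sup_{\|u\|=1}\frac1n\sum_{i=1}^n|u|_{X_i}^4 .$$
The bound on $E\Lambda$ holds if $|u|_X$ is sub-Gaussian uniformly in $\|u\|=1$ and $n$.

{\rm (c)} $p^3=o(n)$, $\|E[S^2(X)zz^\top]\|\le C$ and $\|\hat\beta-\beta_0-\ell_n\|=o_p(n^{-1/2})$. Moreover, for all $j,k$, $\beta\in U$ and some $\bar F$ with $E\bar F^4(X)\le C$,
$$|\ddot m_{jk}(x,\beta_0)|\le\bar F(x),\qquad|\ddot m_{jk}(x,\beta)-\ddot m_{jk}(x,\beta_0)|\le\sqrt p\,\|\beta-\beta_0\|\bar F(x).$$
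\end{prop}

The moment bounds in (a) follow from (A1)--(A7). Case (b) covers the models $m_0(\beta^{(0)},x^\top\beta^{(1)},\dots,x^\top\beta^{(k)})$ in which $k$ and the dimension of $\beta^{(0)}$ are fixed, $X$ is sub-Gaussian, and $m_0$ has bounded derivatives of orders one to three. One takes $|u|_x=C(\|u^{(0)}\|+\sum_j|x^\top u^{(j)}|)$. Case (c) uses the entrywise bounds of TGZ and the linear expansion of $\hat\beta$ on which their theorem rests. It shows that the theorem below also recovers their setting.

Write $F_e(t)=\PP(e\le t)$ and $M(t)=E[g_0(X)f(t-S(X))z]$, and define $R_n$ by
\begin{equation}\label{exp}
\hat U_n(t)=\frac1{\sqrt n}\sum_{i=1}^ng_0(X_i)\{I(e_i\le t)-F_e(t)\}+\frac1{\sqrt n}\sum_{i=1}^ne_iM(t)^\top\Sigma^{-1}z_i+R_n(t).
\end{equation}
This is the decomposition in Theorem 2.1 of TGZ.

\begin{theorem}\label{main}
Assume (C1)--(C3). If $p\log^2n=o(\sqrt n)$, then $\sup_{t\in\R}|R_n(t)|=o_p(1)$, whether or not $H_0$ holds.
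\end{theorem}

The test statistic is $CvM_n=\hat\rho^{-2}\int\hat U_n^2\,d\hat F_n$, where $\hat\rho^2=\sum_iw_i^2$ and $\hat F_n$ is the empirical distribution function of the residuals. With $M=E[g_0(X)z]$, suppose that
\begin{equation}\label{lim}
Eg_0^2(X)\to\rho^2>0,\qquad M^\top G^{-1}M\to\lambda .
\end{equation}
Let $U_\infty$ be the centered Gaussian process with covariance
$$\rho^2\{F(s\wedge t)-F(s)F(t)\}+\lambda\{f(s)E[\varepsilon I(\varepsilon\le t)]+f(t)E[\varepsilon I(\varepsilon\le s)]+\sigma^2f(s)f(t)\}.$$

\begin{theorem}\label{null}
Under $H_0$, (\ref{lim}) and the assumptions of Theorem \ref{main}, $\hat U_n\to U_\infty$ in $D[-\infty,\infty]$ and $CvM_n\to\rho^{-2}\int U_\infty^2\,dF$, both in distribution.
\end{theorem}

\subsection{Classical residual bootstrap approximation}
Let $v_n\ge0$. Draw $\varepsilon_i^*$ by sampling with replacement from the centered residuals and adding $v_n\gamma_i$, where the $\gamma_i$ are i.i.d.\ from a fixed centered law with finite fourth moment. Put $Y_i^*=m(X_i,\hat\beta)+\varepsilon_i^*$, and compute $\hat\beta^*$, $\hat U_n^*$ and $CvM_n^*$ from the pairs $(X_i,Y_i^*)$. Let $c^*_{n,\zeta}$ be the conditional upper $\zeta$-quantile of $CvM_n^*$, with $0<\zeta<1$. The choice $v_n=0$ is the classical bootstrap, while TGZ require $\log n=o(nv_n^4)$. With $\ell_n^*=\Sigma^{-1}n^{-1}\sum_i\varepsilon_i^*z_i$, the counterpart of (C3) is the following.

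(C3$^*$) $\|\hat\beta^*-\beta_0\|=o_p(1)$ and
$$\frac1n\sum_{i=1}^n\{1+|g_0(X_i)|\}\,|m(X_i,\hat\beta^*)-m(X_i,\hat\beta)-z_i^\top\ell_n^*|=o_p(n^{-1/2}).$$

\begin{theorem}\label{boot}
Let the assumptions of Theorem \ref{null} hold and let $0\le v_n\to0$.

{\rm (i)} In cases (a) and (b) of Proposition \ref{lin}, (C3$^*$) holds as soon as $\|\hat\beta^*-\beta_0\|=o_p(1)$.

{\rm (ii)} Under (C3$^*$), the conditional laws of $\hat U_n^*$ and $CvM_n^*$ given the data converge in probability to the limits in Theorem \ref{null}, and $\PP(CvM_n>c^*_{n,\zeta})\to\zeta$.
\end{theorem}

\section{Linear models with vanishing leverages}
We now fit a linear model by ordinary least squares. The design matrix $\mathbf Z$, with rows $z_i^\top$ and rank $p$, is nonrandom unless stated otherwise. Let $H$ be the hat matrix and $h_i=H_{ii}$. The residual vector is $\mu+(I-H)\varepsilon$, where $\mu=(I-H)(m(X_i))_{i\le n}$ is zero under $H_0$ and arbitrary otherwise. We allow any nonrandom weights in $\hat U_n(t)=\sum_iw_iI(\hat e_i\le t)$; the choice $w_i=n^{-1/2}$ gives the ordinary residual empirical process. Write $D_n(t)=E\hat U_n(t)$.

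(C4) $E\varepsilon^4<\infty$ and $|\phi(s)|+|\phi'(s)|\le C(1+|s|)^{-4}$.

This condition holds for normal and logistic errors, and for Student errors with more than four degrees of freedom.

\begin{theorem}\label{huber}
Assume (C4), $\sum_iw_i^4\le C/n$ and $\max_ih_i\to0$. Then, uniformly in $t\in\R$,
$$\hat U_n(t)=D_n(t)+\sum_{i=1}^nw_i\{I(\varepsilon_i\le t-\mu_i)-F(t-\mu_i)\}+\sum_{i=1}^nw_if(t-\mu_i)(H\varepsilon)_i+o_p(1).$$
\end{theorem}

No rate is imposed on $p/n$. To describe the drift, let $N$ be standard normal and independent of $\varepsilon$, and put
$$\Psi(t,h)=\PP\{(1-h)\varepsilon+\sigma\sqrt{h(1-h)}\,N\le t\},\qquad d_n=\sum_i(h_i-p/n)^2+\sum_{i\ne j}H_{ij}^4 .$$

\begin{theorem}\label{drift}
Under $H_0$ and the assumptions of Theorem \ref{huber},
$$\sup_t\Big|D_n(t)-\sum_iw_i\Psi(t,h_i)\Big|\le C\sum_i|w_i|\sum_{j\ne i}|H_{ij}|^3 .$$
If also $\sum_iw_i=0$, then $\sup_t|D_n(t)|\le Cd_n^{1/2}$ and, uniformly in $t$,
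\begin{equation}\label{first}
D_n(t)=\{tf(t)+\sigma^2f'(t)/2\}\sum_iw_ih_i+o\Big(\sum_i|w_i|h_i\Big).
\end{equation}
\end{theorem}

The leading term in (\ref{first}) is the weighted analogue of the bias of \cite{portnoy1986}. Because the weights are centered, it depends on their covariance with the leverages and not on the size of the leverages. The next two results return to random designs and to the weights in (\ref{U}). They show that both extremes occur.

\begin{theorem}\label{indep}
Let $z=(1,X^\top)^\top$, where $X$ is an invertible affine image of a vector with independent standardized coordinates whose fourth moments are at most $C$. Assume $H_0$, (C4), $Eg_0^4(X)\le C$ and $p=o(n)$. Then $d_n=O_p(p/n)$ and $\sup_t|R_n(t)|=o_p(1)$. Under (\ref{lim}), the conclusions of Theorem \ref{null} hold.
\end{theorem}

\begin{prop}\label{sharp}
Let $X=B\xi$, where $\xi$ is uniform on $\{-1,1\}^{p-1}$ and $B$ is an independent Bernoulli$(1/2)$ variable. Take $z=(1,X^\top)^\top$, $m\equiv0$, $g(x)=x_1^2$, and standard normal errors with density $\varphi$. If $p\to\infty$ and $p=o(n)$, then
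$$R_n(1)=\{1+o_p(1)\}\,\frac{\varphi(1)\,p}{4\sqrt n}+o_p(1).$$
\end{prop}

This example satisfies (C1), (C2), case (a) of Proposition \ref{lin}, and (A1)--(A7) of TGZ. Hence no general result under either set of conditions can hold unless $p=o(\sqrt n)$.

\section{Power analysis of a distribution-free test}
The estimation effect in Theorem \ref{huber} disappears under $H_0$ when $Hw=0$. Orthogonalizing the weights to the score is a known device; see \cite{escanciano2014}, and \cite{khmaladze2004} for the underlying projection structure. The new point here is the range of $p$. Suppose that $\mathbf Z$ contains a constant column, put $\mathbf g=(g(X_i))_{i\le n}$, and take $w=(I-H)\mathbf g/\|(I-H)\mathbf g\|$. Consider
$$H_{1n}:\quad Y_i=z_i^\top\beta+n^{-1/2}b_i+\varepsilon_i,\qquad\frac1n\sum_ib_i^2\le C,\qquad n^{-1/2}\sum_iw_ib_i\to\vartheta .$$

\begin{theorem}\label{free}
Assume (C4), $\sum_iw_i^4\le C/n$, $\max_ih_i\to0$ and $d_n\to0$. Let $B^\circ$ be a Brownian bridge. Under $H_{1n}$, in distribution,
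$$\hat U_n\to B^\circ(F)-\vartheta f,\qquad CvM_n\to\int\{B^\circ(F(t))-\vartheta f(t)\}^2\,dF(t).$$
\end{theorem}

Under $H_0$ the limit is the classical Cram\'er--von Mises law, so neither resampling nor density estimation is needed. The conditions on the design and the weights involve only observed quantities.

\section{Discussion}
The exponent in Theorem \ref{main} is optimal, but we do not know whether its factor $\log^2n$ can be removed. For nonlinear models, the gain over $n^{1/3}$ uses the fourth moments and directional bounds in Proposition \ref{lin}(b), which do not follow from the entrywise conditions of TGZ. Likewise, their bootstrap conjecture is proved here in cases (a) and (b). For other models it is reduced to the parametric statement (C3$^*$). Consistency of the nonlinear least squares estimators is assumed, as it depends on global identifiability.

We have not treated estimated weight functions, variance functions, or the sharper remainder rate that TGZ use for their martingale transformation. The bootstrap for $p\gg\sqrt n$ and the regime in which $p/n$ has a positive limit are also left open.

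\section*{Supplementary material}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
The lemmas below concern nonrandom arrays. We apply them conditionally, with hypotheses that hold in probability. To do so, restrict to an event of probability at least $1-\epsilon$ on which the $O_p$ terms are bounded and the $o_p$ terms lie below a null sequence, and then let $\epsilon\to0$.

Let $\mathcal F(C)$ be the class of laws with mean zero, variance at most $C$, a $C$-Lipschitz density, and $|\phi(s)|+|\phi'(s)|\le C/|s|$. Each of (C1) and (C4) implies $F\in\mathcal F(C)$ for some $C$; for (C1), integrate by parts. On $\mathcal F(C)$ the function $(1+|t|)f(t)$ is uniformly bounded. Indeed, $f\ge f(t)/2$ within distance $f(t)/(2C)$ of $t$, and the mass and the variance are bounded.

We often use that $\sum w_i^4\le C/n$ implies $\sum w_i^2\le C$, $\sum|w_i|\le C\sqrt n$ and $\sum|w_i|^3\le C/\sqrt n$. If $W$ is the distribution function of a signed measure with mass zero, finite first moment and Fourier transform $\hat\nu$, then Fourier inversion gives
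\begin{equation}\label{inv}
\|W\|_\infty\le\int|\hat\nu(s)|\,|s|^{-1}ds .
\end{equation}

\section{An oscillation lemma for linear fits}
Let $A$ be a symmetric $n\times n$ matrix and $\mu\in\R^n$. Put
$$a_i^2=\sum_jA_{ij}^2,\quad c_i=1-A_{ii},\quad\eta_i=\sum_{j\ne i}A_{ij}\varepsilon_j,\quad r_i=\mu_i+c_i\varepsilon_i-\eta_i .$$
With $E_i$ denoting integration over $\varepsilon_i$ alone, define
$$W_{A,\mu}(t)=\sum_iw_i(1-E_i)I(r_i\le t),\qquad q=\sum_iw_i^2a_i^2,\qquad\theta(T)=T\sup_{|s|\ge T/2}\{|\phi(s)|+|\phi'(s)|\}.$$

\begin{lemma}\label{osc}
Let the $\varepsilon_i$ be i.i.d.\ with a law in $\mathcal F(C)$, which may depend on $n$. Suppose that $\sum w_i^4\le C/n$, $\max_ia_i\to0$, $\sum w_i^2(\mu_i-\mu_i')^2\to0$ and $q^{1/4}\sum_{1\le2^k\le n^4}\theta(2^k)^{1/2}\to0$. Then $\|W_{A,\mu}-W_{0,\mu'}\|_\infty=o_p(1)$.
\end{lemma}

\begin{proof}
We use a standard Littlewood--Paley decomposition. Let $L$ be an even Schwartz function whose Fourier transform equals one on $[-1,1]$ and zero outside $[-2,2]$, and put $L_T(x)=TL(Tx)$. Let $T_1$ be the first power of two above $n^4$. For $W=W_{A,\mu}$ and a fixed power of two $T_0$,
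$$W=W*L_{T_0}+\sum_{T_0\le T<T_1}W^T+(W-W*L_{T_1}),\qquad W^T=W*(L_{2T}-L_T),$$
where $T$ runs over powers of two. Assume $\max a_i\le1/48$. Then $r_i$ has a bounded density given $(\varepsilon_j)_{j\ne i}$. So does $r_i-r_j$ for $j\neq i$, because its coefficient on $\varepsilon_i$ is at least $1/2$. Put $\xi_i(s)=e^{\ii s\varepsilon_i}-\phi(s)$ and
$$y_i(s)=(1-E_i)e^{\ii sr_i}=e^{\ii s(\mu_i-\eta_i)}\xi_i(c_is).$$

{\it Step 1: low frequencies.} Let $\Upsilon_i=y_i(s)-e^{\ii s\mu_i'}\xi_i(s)$. Then $E_i\Upsilon_i=0$ and $E|\Upsilon_i|^2\le Cs^2\{a_i^2+(\mu_i-\mu_i')^2\}$. For $j\ne i$, let $\Upsilon_i^{(j)}$ be $\Upsilon_i$ with $\varepsilon_j$ set to zero. Integrating first over $\varepsilon_i$ or $\varepsilon_j$ shows that
$$E\Upsilon_i\overline{\Upsilon_j}=E(\Upsilon_i-\Upsilon_i^{(j)})\overline{(\Upsilon_j-\Upsilon_j^{(i)})}.$$
Since $|\Upsilon_i-\Upsilon_i^{(j)}|\le2|sA_{ij}\varepsilon_j|$, this is at most $Cs^2A_{ij}^2$ in modulus. By symmetry of $A$,
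\begin{equation}\label{hs}
\sum_{i,j}|w_iw_j|A_{ij}^2\le q .
\end{equation}
Hence $E|\sum w_i\Upsilon_i|^2\le Cs^2\{q+\sum w_i^2(\mu_i-\mu_i')^2\}$. As $q\le C\max a_i^2\to0$, (\ref{inv}) gives $E\|(W_{A,\mu}-W_{0,\mu'})*L_{T_0}\|_\infty\to0$.

{\it Step 2: one block.} We claim that
\begin{equation}\label{block}
E\|W^T\|_\infty^4\le C\{n^{-1}+T^{-1}+q\,\theta(T)^2\}.
\end{equation}
Let $\psi(x)=\int_{-\infty}^x\{2L(2y)-L(y)\}dy$. This is a Schwartz function with spectrum in $1\le|u|\le4$. We have $W^T=\sum w_i\Xi_i$ with $\Xi_i(t)=(1-E_i)\psi(T(t-r_i))$. Since $W^T=W^T*L_{4T}$, H\"older's inequality gives
$$E\|W^T\|_\infty^4\le CT\,E\int(W^T)^4dt=CT\sum_{i_1,\dots,i_4}\prod_{l=1}^4w_{i_l}\int E\prod_{l=1}^4\Xi_{i_l}\,dt .$$
We split the sum according to the number of distinct indices.

The $\Xi_i$ are bounded and $\int|\Xi_i|dt\le C/T$. So the terms with one index contribute at most $C\sum w_i^4\le C/n$.

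For $i\ne j$ we have $\int E|\Xi_i\Xi_j|dt\le C/T^2$. To see this, note that $E_i|\psi(T(t-r_i))|\le C/T$, and that
$$\int|\psi(T(t-r_i))\psi(T(t-r_j))|\,dt=T^{-1}\psi_1(T(r_i-r_j))$$
with $\psi_1$ integrable, while $r_i-r_j$ has a bounded density. So the terms with two distinct indices contribute at most $CT^{-1}\{(\sum w_i^2)^2+\sum|w_i|^3\sum|w_j|\}\le C/T$.

For the remaining terms, write the integral of the product as a convolution of Fourier transforms at zero. This gives
$$T\Big|\int E\prod_l\Xi_{i_l}\,dt\Big|\le C\sup_{T\le|s_l|\le4T}\Big|E\prod_ly_{i_l}(s_l)\Big| .$$
The last expectation factorizes over $\varepsilon_1,\dots,\varepsilon_n$. The factors belonging to $i_1,\dots,i_4$ are bounded by four in modulus, and all others by one. An index $j=i_l$ that occurs only once has the factor
$$E\xi_j(c_js_l)e^{\ii\tau\varepsilon_j}=\phi(c_js_l+\tau)-\phi(c_js_l)\phi(\tau),\qquad\tau=-\sum_{k\ne l}s_kA_{i_kj}.$$
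Here $|\tau|\le T/4$, $|c_js_l|\ge3T/4$ and $|1-\phi(\tau)|\le C|\tau|$. So this factor is at most $C|\tau|\theta(T)/T\le C\theta(T)\sum_{k\ne l}|A_{i_kj}|$ in modulus.

The terms with three distinct indices therefore contribute at most $C\theta(T)^2$ times
$$\sum_{i,j,k}w_i^2|w_jw_k|(|A_{ij}|+|A_{jk}|)(|A_{ik}|+|A_{jk}|).$$
This sum is at most $Cq$. For the product $|A_{ij}A_{ik}|$, use $\sum_j|w_jA_{ij}|\le Ca_i$. For $A_{jk}^2$, use (\ref{hs}). Each mixed product gives at most $C\sum_iw_i^2\sum_j|A_{ij}||w_j|a_j\le Cq^{1/2}\sum_iw_i^2a_i\le Cq$.

The terms with four distinct indices contribute at most $C\theta(T)^4$ times a sum of $81$ expressions
$$\sum_{i_1,\dots,i_4}\prod_{l=1}^4|w_{i_l}A_{i_l\,i_{\kappa(l)}}|,$$
one for each map $\kappa$ of $\{1,2,3,4\}$ into itself without fixed points. A vertex with no preimage can be summed out at the cost of a factor $C\max a_i\le C$. After repeating this, one or two cycles remain. A cycle of length $k\ge2$ gives $\tr\,\mathcal A^k\le\|\mathcal A\|_F^k$, where $\mathcal A_{ij}=|w_iw_j|^{1/2}|A_{ij}|$. By (\ref{hs}) this is at most $q^{k/2}\le Cq$. Since $\theta(T)\le C$, (\ref{block}) follows. Summing over the blocks gives
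$$E\sum_{T_0\le T<T_1}\|W^T\|_\infty\le Cn^{-1/4}\log n+CT_0^{-1/4}+o(1).$$

{\it Step 3: high frequencies.} The function $\sum w_iE_iI(r_i\le t)$ is $C\sqrt n$-Lipschitz, so convolution with $L_{T_1}$ changes it by $o(1)$. Convolution changes $I(r_i\le t)$ by at most $\int_{|y|\ge T_1|t-r_i|}|L(y)|dy$. With probability $1-O(1/n)$, all $|r_i-r_j|$ with $i\neq j$ exceed $n^{-3}$. Then at most one $r_i$ lies within $n^{-3}/2$ of any $t$, and
$$\|W-W*L_{T_1}\|_\infty\le C\max|w_i|+C\sqrt n\int_{|y|\ge n/2}|L(y)|dy+o(1)\to0 .$$

Steps 2 and 3 also apply to $W_{0,\mu'}$. Let $n\to\infty$ and then $T_0\to\infty$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{null}}
Write $\hat G=n^{-1}\sum z_iz_i^\top$ and $\omega=\max|w_i|$. The next lemma covers both the original sample and the bootstrap sample.

\begin{lemma}\label{pert}
Let $p\log^2n=o(\sqrt n)$. Let $w_i,z_i,S_i$ and the symmetric matrix $\Sigma$ be nonrandom, with
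\begin{gather*}
\sum w_i^4\le C/n,\qquad\omega\le Cn^{-1/2}\log n,\qquad\|\Sigma^{-1}\|+\|\hat G\|\le C,\\
\max\|z_i\|^2=o(n),\qquad\Big\|n^{-1}\sum S_iz_i\Big\|^2\le Cp/n .
\end{gather*}
Let $F\in\mathcal F(C)$, and let $F^\dagger$ be a distribution function with $\|F^\dagger-F\|_\infty=o(n^{-1/2})$; both may depend on $n$. Put $\varepsilon_i=F^{-1}(V_i)$ with $V_i$ i.i.d.\ uniform on $(0,1)$, and $\ell=\Sigma^{-1}n^{-1}\sum(S_i+\varepsilon_i)z_i$.

Let $\hat\Delta\in\R^n$ be random, with $\sum|w_i||\hat\Delta_i-z_i^\top\ell|=o_p(1)$. Suppose that, with probability tending to one, $\hat\Delta$ lies in a nonrandom set $\mathcal D$ covered by $n^{Cp}$ sup-norm balls of radius $1/n$. Then, uniformly in $t$,
$$\sum_iw_iI\{V_i\le F^\dagger(t-S_i+\hat\Delta_i)\}=\sum_iw_iI(S_i+\varepsilon_i\le t)+\sum_iw_if(t-S_i)z_i^\top\ell+o_p(1).$$
\end{lemma}

\begin{proof}
Note that $E\|\ell\|^2\le Cp/n$. Consider the vectors $(F(t-S_i+\Delta_i))_{i\le n}$, where $t\in\R$ and $\Delta$ lies in $\mathcal D$ or in $\{(z_i^\top u)_{i\le n}:\|u\|\le1\}$. For fixed $\Delta$ they form a coordinatewise monotone curve in $[0,1]^n$, which is covered by $n^2+1$ balls of radius $1/n$. So the whole family has a sup-norm net of mesh $C/n$ with at most $n^{Cp}$ points.

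Put $\epsilon=\|F^\dagger-F\|_\infty+C/n$. For net points $x,x'$, let $\chi_i=I(x_i\wedge x_i'-\epsilon\le V_i\le x_i\vee x_i'+\epsilon)$. Then $E\exp(\sum|w_i|\chi_i/\omega)\le\exp(2\sum|w_i|E\chi_i/\omega)$. By a union bound, with probability tending to one, all pairs satisfy
$$\sum|w_i|\chi_i\le2\sum|w_i|(|x_i-x_i'|+2\epsilon)+C\omega p\log n=2\sum|w_i||x_i-x_i'|+o(1).$$
Apply this to the net points nearest to the vectors given by $(t,\hat\Delta)$ and $(t,(z_i^\top\ell)_i)$. Since $F$ is Lipschitz, the left side in the lemma equals $\sum w_iI(r_i\le t)+o_p(1)$ uniformly in $t$, where $r_i=S_i+\varepsilon_i-z_i^\top\ell$.

These $r_i$ have the form in Lemma \ref{osc}, with $A_{ij}=n^{-1}z_i^\top\Sigma^{-1}z_j$ and $\mu=S-AS$. We have $|A_{ii}|+a_i^2\le C\|z_i\|^2/n$, and the sum of these bounds is at most $Cp$. Also $\|\mu-S\|^2\le Cp$. Hence $q+\sum w_i^2(\mu_i-S_i)^2\le C\omega^2p=o(n^{-1/2})$. As $\theta\le C$, Lemma \ref{osc} applies with $\mu'=S$.

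It remains to expand
$$E_iI(r_i\le t)=F\{(t-S_i+z_i^\top\ell-A_{ii}\varepsilon_i)/c_i\}.$$
Since $(1+|t|)f(t)$ is bounded and $f$ is Lipschitz, this differs from $F(t-S_i)+f(t-S_i)z_i^\top\ell$ by at most $C\{|A_{ii}|(1+|\varepsilon_i|)+(z_i^\top\ell)^2\}$. The sum of these errors, weighted by $|w_i|$, is $O_p(\omega p)=o_p(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition on the $X_i$. By (C2), $\max|g_0(X_i)|=O_p(\log n)$, $\|\hat G-G\|_F=O_p(p/\sqrt n)$ and $\max\|z_i\|^2=O_p(p\sqrt n)$. The other bounds in Lemma \ref{pert} follow from Markov's inequality. Take $F^\dagger=F$, $S_i=S(X_i)$ and $\hat\Delta_i=\Delta_i(\hat\beta)$, where $\Delta_i(\beta)=m(X_i,\beta)-m(X_i,\beta_0)$. The set $\mathcal D=\{\Delta(\beta):\beta\in U\}$ has the required covering number by (C2)(i). So (C3) and Lemma \ref{pert} give
$$\hat U_n(t)=\sum w_iI(e_i\le t)+\sqrt n\,\hat M(t)^\top\ell_n+o_p(1),\qquad\hat M(t)=\frac1n\sum\{g(X_i)-\bar g\}f(t-S_i)z_i .$$
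Put $\bar g_0=\bar g-Eg(X)=O_p(n^{-1/2})$. The first term differs from the first sum in (\ref{exp}) by $\bar g_0n^{-1/2}\sum\{I(e_i\le t)-F_e(t)\}$, which is uniformly $o_p(1)$.

Replacing $g(X_i)-\bar g$ by $g_0(X_i)$ changes $\hat M(t)$ by at most $C|\bar g_0|\|\hat G\|^{1/2}$. Next, $f(t-S_i)=\int f'(y)I(S_i\le t-y)dy$ with $f'$ integrable. Symmetrize, order the observations by $S_i$, and apply Doob's inequality. This gives
$$E\sup_y\Big\|\frac1n\sum g_0(X_i)z_iI(S_i\le y)-E[g_0(X)zI(S(X)\le y)]\Big\|\le C\Big\{\frac{E[g_0^2(X)\|z\|^2]}n\Big\}^{1/2}\le C\sqrt{p/n}.$$
Hence $\sqrt n\sup_t\|\hat M(t)-M(t)\|\,\|\ell_n\|=O_p(p/\sqrt n)=o_p(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{null}]
We use the classical fact that $\sum x_i\{I(V_i\le v)-v\}$ is asymptotically equicontinuous in $v$ when the $V_i$ are i.i.d.\ uniform, $\sum x_i^2\le C$ and $\max|x_i|\to0$ \citep[Section 2.2]{koul2002}. Together with Lindeberg's theorem, it gives
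\begin{equation}\label{clt}
\sum x_i\{I(\varepsilon_i\le t)-F(t)\}+f(t)\sum u_i\varepsilon_i\to U_\infty(t)\quad\text{in distribution},
\end{equation}
provided that $\max(|x_i|+|u_i|)\to0$, $\sum x_i^2\to\rho^2$, and both $\sum u_i^2$ and $\sum x_iu_i$ tend to $\lambda$.

Under $H_0$ we have $\Sigma=G$. Take $x_i=n^{-1/2}g_0(X_i)$ and $u_i=n^{-1/2}\pi(X_i)$, where $\pi(X)=M^\top G^{-1}z$. Then $E\pi^2=E\pi g_0\to\lambda$ and $E\pi^4\le Cp^2=o(n)$, so the requirements hold in probability. This proves the first claim. Since $n^{-1}\sum|\hat e_i-\varepsilon_i|=o_p(1)$, we have $\|\hat F_n-F\|_\infty=o_p(1)$. The paths of $U_\infty$ are continuous on $[-\infty,\infty]$, so the extended continuous mapping theorem gives the second claim.
\end{proof}

\section{Proofs of Proposition \ref{lin} and Theorem \ref{boot}(i)}
Put $\delta=\hat\beta-\beta_0$, $\ddot m_i=\ddot m(X_i,\beta_0)$ and $\|x\|_{k,n}=(n^{-1}\sum|x_i|^k)^{1/k}$. By (C2), $\|\ell_n\|=O_p(\sqrt{p/n})$ and $\|\hat G\|=O_p(1)$. By the Cauchy--Schwarz inequality, it suffices to show that the remainder in (C3) or (C3$^*$) is $o_p(n^{-1/2})$ in $\|\cdot\|_{2,n}$.

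{\it Case (a).} Here $\delta-\ell_n=-\hat G^{-1}(\hat G-G)\ell_n$ and $\|\hat G^{-1}\|=O_p(1)$. Split $\ell_n$ according to $e_i=\varepsilon_i+S_i$. The part of $(\hat G-G)\ell_n$ due to the errors has conditional second moment at most $C\|\hat G-G\|_F^2/n=O_p(p^2/n^2)$. The other part is
$$n^{-2}\sum_{i,j}(z_iz_i^\top-G)G^{-1}z_jS_j .$$
Its terms with $i\ne j$ form a degenerate $U$-statistic, with second moment at most
$$Cn^{-2}\|E(zz^\top-G)^2\|\,E[S^2(X)\|z\|^2]\le Cp^2/n^2 .$$
The sum of its diagonal terms has norm at most
$$n^{-1}\|\hat G\|^{1/2}\|(S_iz_i^\top G^{-1}z_i)_i\|_{2,n}+n^{-1}\Big\|n^{-1}\sum S_iz_i\Big\|=O_p(p/n).$$
So $\|\delta-\ell_n\|=O_p(p/n)=o_p(n^{-1/2})$. For the bootstrap only the error part occurs, and the conditional variance of $\varepsilon_i^*$ is $O_p(1)$.

{\it Case (b).} Let $\hat\Sigma=n^{-1}\sum\Gamma_i$, where $\Gamma_i=z_iz_i^\top-e_i\ddot m_i$ has mean $\Sigma$. For unit vectors $u,v$ we have $|u^\top\Gamma_iv|\le(1+|e_i|)|u|_{X_i}|v|_{X_i}$ and $|v|_{X_i}\le(n\Lambda)^{1/4}$. Hence
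$$\Big\|\sum\Gamma_i^2\Big\|\le n^{3/2}\Lambda\,(1+\|e\|_{4,n})^2 .$$
For fixed symmetric $p\times p$ matrices and independent random signs, $E\|\sum\pm\Gamma_i\|\le\{2\log(2p)\|\sum\Gamma_i^2\|\}^{1/2}$ \citep[Theorem 4.1.1]{tropp2015}. Symmetrization therefore gives
\begin{equation}\label{khin}
\|\hat\Sigma-\Sigma\|=O_p(n^{-1/4}\log^{1/2}n).
\end{equation}
Let $\mathcal Q(\beta)=n^{-1}\sum\{Y_i-m(X_i,\beta)\}\dot m(X_i,\beta)$. By H\"older's inequality, its second derivative on $U$ has norm at most $3\Lambda^{3/4}+(\|e\|_{4,n}+\Lambda^{1/4})\Lambda^{3/4}=O_p(1)$. So
$$0=\mathcal Q(\hat\beta)=\Sigma\ell_n-\hat\Sigma\delta+O_p(\|\delta\|^2).$$
Consistency and (\ref{khin}) first give $\|\delta\|=O_p(\sqrt{p/n})$. They then give
$$\|\delta-\ell_n\|=O_p\big(n^{-1/4}\sqrt{p\log n/n}+p/n\big)=o_p(n^{-1/2}).$$
Finally, $\|(\Delta_i(\hat\beta)-z_i^\top\delta)_i\|_{2,n}\le\Lambda^{1/2}\|\delta\|^2=O_p(p/n)$, which proves (C3).

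For the bootstrap, repeat the argument with $e_i^*=\Delta_i(\hat\beta)+\varepsilon_i^*$ in place of $e_i$. We have $\|\Delta(\hat\beta)\|_{4,n}\le\Lambda^{1/4}\|\delta\|$, so the conditional fourth moment of $\varepsilon_i^*$ is $O_p(1)$. The proof of (\ref{khin}) applies to $\hat G-G$ and, conditionally, to $n^{-1}\sum\varepsilon_i^*\ddot m_i$. Also $\|n^{-1}\sum\Delta_i(\hat\beta)\ddot m_i\|=O_p(\sqrt{p/n})$. Thus (\ref{khin}) persists, and
$$\hat\beta^*-\beta_0=\ell_n^*+G^{-1}n^{-1}\sum\Delta_i(\hat\beta)z_i+o_p(n^{-1/2})=\ell_n^*+\delta+o_p(n^{-1/2}).$$
Linearizing $\Delta(\hat\beta^*)$ and $\Delta(\hat\beta)$ as above gives (C3$^*$).

Now suppose that $|u|_X$ is uniformly sub-Gaussian. It is then stochastically dominated by $C(1+|N|)$. Gaussian concentration of the $\ell_4$ norm gives
$$\PP\Big\{\Big(\sum|u|_{X_i}^4\Big)^{1/4}>C(n^{1/4}+x)\Big\}\le e^{-x^2/2}.$$
The supremum of a seminorm over the sphere is at most twice its maximum over a $1/2$-net with $5^p$ points. Hence $E\Lambda\le C(1+p^2/n)$.

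{\it Case (c).} We bound the weighted sum in (C3) directly. The term $z_i^\top(\delta-\ell_n)$ contributes $o_p(n^{-1/2})$. The third-order Taylor remainder contributes $O_p(p^{3/2}\|\delta\|^3)=O_p(p^3n^{-3/2})$. The quadratic term contributes at most $\delta^\top\bar\Gamma\delta$, where $\bar\Gamma=n^{-1}\sum\{1+|g_0(X_i)|\}(\ddot m_i^2)^{1/2}$.

As $\|\ddot m_i\|_F\le p\bar F(X_i)$, we have $\|\bar\Gamma-E\bar\Gamma\|=O_p(p/\sqrt n)$, $\|E\bar\Gamma\|\le Cp$ and $\tr\,E\bar\Gamma\le Cp^{3/2}$. Since $\|E\ell_n\ell_n^\top\|\le C/n$, it follows that $\delta^\top\bar\Gamma\delta=O_p(p^{3/2}/n+p^2n^{-3/2})$. All these terms are $o_p(n^{-1/2})$. \qed

\section{Proof of Theorem \ref{boot}(ii)}
Let $F^*$ be the conditional law of $\varepsilon_i^*$. We construct a law $\tilde F\in\mathcal F(C)$ within $o_p(n^{-1/2})$ of $F^*$ and apply Lemma \ref{pert}. The smoothing is used only in the proof. The quantile coupling in Step 3 is that of \cite{bickel1981}.

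{\it Step 1: a nearby Lipschitz density.} Lemma \ref{pert} with $w_i=n^{-1/2}$ shows that, uniformly in $t$,
$$\sqrt n(\hat F_n-F)(t)=n^{-1/2}\sum\{I(\varepsilon_i\le t)-F(t)\}+f(t)\,n^{-1/2}\sum z_i^\top\ell_n+o_p(1).$$
The coefficient of $f(t)$ has conditional variance $O_p(1)$. So the oscillation of $\sqrt n(\hat F_n-F)$ over intervals of length $n^{-1/4}$ is $o_p(1)$. Choose $\epsilon_n\to0$ with $\epsilon_n\ge\log^{-1/2}n$, so slowly that this oscillation is at most $\epsilon_n^2$ with probability tending to one.

Let $b=\epsilon_nn^{-1/4}$. Let $J$ be a smooth even density supported on $[-1,1]$, and put $J_b(x)=J(x/b)/b$ and $F_b=\hat F_n*J_b$. Write $\hat F_n=F+(\hat F_n-F)$, and use $\int J_b''=0$ and $\int|J_b''|=Cb^{-2}$. On the event above,
$$\|F_b-\hat F_n\|_\infty\le Cb^2+\epsilon_n^2n^{-1/2}=o(n^{-1/2}),\qquad\|F_b''\|_\infty\le C+C\epsilon_n^2n^{-1/2}b^{-2}\le C .$$

{\it Step 2: the characteristic function.} Let $\hat\phi$ be the characteristic function of $\hat F_n$, and put $\varrho=\sqrt{p\log n/n}$. We show that, uniformly in $|s|\le n$,
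\begin{equation}\label{cf}
|\hat\phi(s)|+|\hat\phi'(s)|\le|\phi(s)|+|\phi'(s)|+O_p(\varrho).
\end{equation}
By (C3), $n^{-1}\sum|\Delta_j(\hat\beta)|=O_p(\varrho)$. Also $E|\varepsilon|I(|\varepsilon|>1/\varrho)\le\sigma^2\varrho$. So, up to a uniform $O_p(\varrho)$, $-\ii\hat\phi'(s)$ is the value at $\beta=\hat\beta$ of
$$n^{-1}\sum_j\varepsilon_jI(|\varepsilon_j|\le1/\varrho)\,e^{\ii s\{\varepsilon_j-\Delta_j(\beta)\}} .$$
For fixed $(s,\beta)$, given the design, this average has mean of modulus at most $|\phi'(s)|+\sigma^2\varrho$. By Bernstein's inequality, for large $C_1$ it deviates from its mean by more than $C_1\varrho$ with probability at most $4n^{-cC_1p}$, where $c>0$ depends only on $\sigma$. With probability tending to one, the average and its mean are $n^C$-Lipschitz on $[-n,n]\times U$. A net with $n^{Cp}$ points then gives the bound on $\hat\phi'$. The same argument without truncation bounds $\hat\phi$. This proves (\ref{cf}).

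The characteristic function of $F_b$ is $\hat\phi(s)\hat J(bs)$, where $|\hat J(u)|+|\hat J'(u)|\le C(1+|u|)^{-2}$. For $|s|\le n$, it and its derivative are bounded by $\{C+O_p(\varrho/b)\}/|s|$, and $\varrho/b\le p^{1/2}n^{-1/4}\log n\to0$. For $|s|>n$ they are bounded by $C(bs)^{-2}\le C/|s|$, with probability tending to one.

The law $F^*$ is the convolution of $\hat F_n$ with the law of $v_n\gamma_1-n^{-1}\sum\hat e_j$. This convolution preserves the bounds of Steps 1 and 2, up to constants. Since $\hat\beta$ is a least squares estimator, $\sum\hat e_j^2\le\sum\varepsilon_j^2$. Hence $\tilde F=F^**J_b$ lies in $\mathcal F(C)$ with probability tending to one, and $\|F^*-\tilde F\|_\infty=o_p(n^{-1/2})$.

The last inequality for the residuals, together with weak convergence, also shows that $\tilde F\to F$ in probability in the quadratic Wasserstein distance. Since the densities are uniformly Lipschitz, $\|\tilde F-F\|_\infty+\|\tilde f-f\|_\infty=o_p(1)$.

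{\it Step 3: coupling.} Take $\varepsilon_i^*=F^{*-1}(V_i)$ and $\tilde\varepsilon_i=\tilde F^{-1}(V_i)$, with the $V_i$ independent of the data. The differences $\varepsilon_i^*-\tilde\varepsilon_i$ are conditionally i.i.d., centered and bounded by $b$. So $\tilde\ell=G^{-1}n^{-1}\sum\tilde\varepsilon_iz_i$ satisfies $\|\ell_n^*-\tilde\ell\|=O_p(b\sqrt{p/n})=o_p(n^{-1/2})$.

By (C3$^*$), Lemma \ref{pert} applies conditionally on the data, with $(\tilde F,F^*)$ in place of $(F,F^\dagger)$, $S_i=0$ and $\hat\Delta_i=m(X_i,\hat\beta^*)-m(X_i,\hat\beta)$. Since $\sum w_i=0$, it gives
$$\hat U_n^*(t)=\sum w_i\{I(V_i\le\tilde F(t))-\tilde F(t)\}+\tilde f(t)\,n^{-1/2}\sum\tilde\varepsilon_i\hat M^\top G^{-1}z_i+o_p(1),$$
where $\hat M=n^{-1/2}\sum w_iz_i$ satisfies $\|\hat M-M\|=o_p(1)$.

By equicontinuity we may replace $\tilde F$ by $F$ in the first term. In the second term, replacing $\hat M$ by $M$ and $\tilde\varepsilon_i$ by $F^{-1}(V_i)$ causes an error with conditional variance $o_p(1)$, and $\tilde f$ may be replaced by $f$. Now (\ref{clt}) applies.

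The empirical distribution of the bootstrap residuals tends to $F$, because $n^{-1}\sum|\hat\Delta_i|=o_p(1)$. So $CvM_n^*$ has the stated limit. This limit is a nonzero weighted sum of independent $\chi_1^2$ variables. Its distribution function is continuous and strictly increasing on $(0,\infty)$, which gives the claim on the level. \qed

\section{Proofs for Sections 3 and 4}
Here $A=H$, so that $a_i^2=h_i$. Put $\alpha^2=\max h_i$ and $\bar\phi(s)=(1+|s|)^{-4}$, and let $H^\circ$ be $H$ with its diagonal removed. Note that $\|H^\circ\|\le2$.

\begin{proof}[Proof of Theorem \ref{huber}]
By (C4), $\sum_k\theta(2^k)^{1/2}<\infty$. Also $q\le C\alpha^2\to0$. So Lemma \ref{osc} applies with $\mu'=\mu$. It remains to show that $\|Q_n\|_\infty=o_p(1)$, where
$$Q_n(t)=\sum w_i\{E_iI(r_i\le t)-\PP(r_i\le t)-f(t-\mu_i)(H\varepsilon)_i\}.$$
Put $x_i=w_ie^{\ii s\mu_i}\phi(c_is)$ and $\Phi=\sum x_i(e^{-\ii s\eta_i}+\ii s\eta_i)$, so that $\|x\|\le C\bar\phi(s)$. The measure $dQ_n$ has Fourier transform
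$$\hat\nu(s)=\Phi-E\Phi+\ii s\sum w_ie^{\ii s\mu_i}\big[\{\phi(s)-\phi(c_is)\}\eta_i+\phi(s)h_i\varepsilon_i\big].$$
We have $\eta=H^\circ\varepsilon$ and $|\phi(s)-\phi(c_is)|\le Ch_i|s|\bar\phi(s)$. So the last term has standard deviation at most $C\alpha^2|s|(1+|s|)\bar\phi(s)$.

Let a superscript $(k)$ mean that $\varepsilon_k$ is set to zero. Put
$$\Omega_k=\sum_iH^\circ_{ik}x_i(e^{-\ii s\eta_i}-1),\qquad\sigma_k=\sum_iH_{ik}^2|x_i| .$$
Taylor's formula gives
$$|\Phi-\Phi^{(k)}|\le|s\varepsilon_k||\Omega_k^{(k)}|+s^2\varepsilon_k^2\sigma_k,\qquad|\Omega_k^{(k)}-\Omega_k|\le|s\varepsilon_k|\sigma_k .$$
The variable $\Omega_k^{(k)}$ is independent of $\varepsilon_k$, and $E\varepsilon^4<\infty$. The Efron--Stein inequality, in the form $E|\Phi-E\Phi|^2\le\sum_kE|\Phi-\Phi^{(k)}|^2$, therefore yields
$$E|\Phi-E\Phi|^2\le Cs^2E\|\Omega\|^2+Cs^4\sum_k\sigma_k^2 .$$
Here $E\|\Omega\|^2\le4s^2\sum|x_i|^2E\eta_i^2\le Cs^2\alpha^2\|x\|^2$. The symmetric matrix $(H_{ik}^2)$ has row sums at most $\alpha^2$, so $\sum\sigma_k^2\le\alpha^4\|x\|^2$. Thus $E|\hat\nu(s)|\le C\alpha|s|(1+|s|)\bar\phi(s)$, and (\ref{inv}) gives $E\|Q_n\|_\infty\le C\alpha\to0$.
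\end{proof}

\begin{proof}[Proof of Theorem \ref{drift}]
Under $H_0$, the residual $\hat e_i$ has characteristic function $\phi(c_is)\prod_{j\ne i}\phi(-sH_{ij})$. We have $\sum_{j\ne i}H_{ij}^2=h_i(1-h_i)$ and $|\phi(u)-e^{-\sigma^2u^2/2}|\le C|u|^3$. So this function differs from the characteristic function of $\Psi(\cdot,h_i)$ by at most $C\bar\phi(s)|s|^3\sum_{j\ne i}|H_{ij}|^3$. The first claim follows from (\ref{inv}).

The characteristic function of $\Psi(\cdot,h)$ is $\phi((1-h)s)e^{-\sigma^2s^2h(1-h)/2}$. For $h\le1/2$, its derivative in $h$ is bounded by $C|s|(1+|s|)\bar\phi(s)$. At $h=0$ the derivative is $-s\phi'(s)-\sigma^2s^2\phi(s)/2$. By (\ref{inv}) and dominated convergence, $\Psi$ is Lipschitz in $h$ uniformly in $t$, and
$$\Psi(t,h)=F(t)+h\{tf(t)+\sigma^2f'(t)/2\}+o(h)$$
uniformly in $t$. Since $\sum_j|H_{ij}|^3\le\alpha^2h_i$, this proves (\ref{first}).

For the bound by $d_n^{1/2}$, subtract $\sum w_i\Psi(t,p/n)=0$. Then use $\sum_{j\ne i}|H_{ij}|^3\le(\sum_{j\ne i}H_{ij}^4)^{1/2}$ and the Cauchy--Schwarz inequality.
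\end{proof}

The next two proofs use the following consequence of Theorem 1.1 of \cite{oliveira2016}. If $E(u^\top z)^4\le C(u^\top Gu)^2$ for all $u$ and $p=o(n)$, then $\hat G-G/2$ is positive semidefinite with probability tending to one.

\begin{proof}[Proof of Theorem \ref{indep}]
By invariance, assume that $X$ itself has independent standardized coordinates. Then $G=I$ and $E(u^\top z)^4\le C\|u\|^4$. Moreover, $z^\top\Gamma z$ has mean $\tr\,\Gamma$ and variance at most $C\|\Gamma\|_F^2$ for every symmetric $\Gamma$. In particular, Chebyshev's inequality and a union bound give $\max\|z_i\|^2=o_p(n)$, so that $\max h_i=o_p(1)$.

Put $P=\mathbf Z^\top\mathbf Z$, $P_i=P-z_iz_i^\top$ and $\mathcal E_i=\{\lambda_{\min}(P_i)\ge n/4\}$. With probability tending to one, all the $\mathcal E_i$ occur. On $\mathcal E_i$, with $k_i=z_i^\top P_i^{-1}z_i$, the Sherman--Morrison formula gives
$$h_i=\frac{k_i}{1+k_i},\qquad|H_{ij}|\le|z_i^\top P_i^{-1}z_j|,\qquad|\tr P_i^{-1}-\tr P^{-1}|\le\frac4n .$$
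Integrating first over $z_i$, we obtain, for $j\ne i$,
$$E[(k_i-\tr P_i^{-1})^2;\mathcal E_i]\le Cp/n^2,\qquad E[H_{ij}^4;\mathcal E_i]\le Cp^2/n^4 .$$
The sum $\sum(h_i-c)^2$ is smallest at $c=p/n$. Comparing with $c=\tr P^{-1}/(1+\tr P^{-1})$ gives $d_n=O_p(p/n)$. By Theorems \ref{huber} and \ref{drift},
$$\hat U_n(t)=\sum w_i\{I(\varepsilon_i\le t)-F(t)\}+f(t)\,w^\top H\varepsilon+o_p(1).$$
As before, $w_i$ may be replaced by $n^{-1/2}g_0(X_i)$ in the first term.

For the second term, write $g_0=\pi+g_1$ with $\pi(X)=M^\top z$. Then $E[g_1(X)z]=0$ and $E\pi^4+Eg_1^4\le C$. In vector notation, $\sqrt n\,Hw=\boldsymbol\pi+H\mathbf g_1-\bar g_0\mathbf 1$, and $\|H\mathbf g_1\|^2\le2n^{-1}\|\mathbf Z^\top\mathbf g_1\|^2=O_p(p)$ with probability tending to one. So $w^\top H\varepsilon=n^{-1/2}\sum\pi(X_i)\varepsilon_i+o_p(1)$, which proves $\sup_t|R_n(t)|=o_p(1)$. The proof of Theorem \ref{null} then applies, because $E\pi^4\le C$.
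\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Here $g(X)=B$, $G=\mathrm{diag}(1,1/2,\dots,1/2)$ and $M=0$. With probability tending to one, $\lambda_{\min}(\hat G)\ge1/4$. Then $h_i\le4p/n$ for all $i$, and $h_i\le4/n$ when $B_i=0$. As $\sum h_i=p$, we get $\sum w_ih_i=\{1+o_p(1)\}p/(2\sqrt n)$ and $\sum|w_i|h_i\le p/\sqrt n$.

Also $\|Hw\|^2\le4\|\mathbf Z^\top w\|^2/n=O_p(p/n)$. So Theorem \ref{huber} gives $R_n(1)=D_n(1)+o_p(1)$. Now apply (\ref{first}), noting that $t\varphi(t)+\varphi'(t)/2=t\varphi(t)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
We have $\|\mu\|\le C$, $w^\top\mu\to\vartheta$, $Hw=0$, $\sum w_i=0$ and $\|w\|=1$. We treat the three terms in Theorem \ref{huber} from last to first.

Since $w^\top H\varepsilon=0$, the last term is at most $C\sum|w_i\mu_i(H\varepsilon)_i|$ in modulus, and this has mean at most $C\alpha$. By Lemma \ref{osc} with $A=0$ and $\mu'=0$, the middle term equals $\sum w_i\{I(\varepsilon_i\le t)-F(t)\}+o_p(1)$. By (\ref{clt}) it tends to $B^\circ(F(t))$.

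Let $F_i$ and $f_i$ be the distribution function and the density of $((I-H)\varepsilon)_i$. The $f_i$ are uniformly Lipschitz. By (C4) and Fourier inversion, $\max_i\|f_i-f\|_\infty\to0$. Hence, uniformly in $t$,
$$D_n(t)=\sum w_iF_i(t-\mu_i)=\sum w_iF_i(t)-f(t)\,w^\top\mu+o(1)=-\vartheta f(t)+o(1),$$
where the last step uses Theorem \ref{drift}. The limit of $CvM_n$ follows as in Theorem \ref{null}.
\end{proof}

\end{document}
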